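# The Spectral Renormalization Flow Based on the Smooth Feshbach–Schur Map: Global Existence and Convergence at the Critical Infrared Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bach, Ballesteros and Geisler recently showed that spectral renormalization with the smooth Feshbach–Schur map has a semigroup property. Their theorem needs an interaction of order $e^{-\alpha}$, where $\alpha$ is the scaling parameter, and it assumes that the renormalized operator again has an admissible kernel. We remove both restrictions for small interactions that are cut off smoothly in the field energy. The flow exists for all $\alpha\ge0$, converges to a free fixed point, and constructs an eigenvalue of geometric multiplicity one. The infrared exponent may take the critical value $\mu=0$, at which the usual contraction argument fails, and the result is false for negative $\mu$. Our main tool is a submultiplicative norm on Wick kernels, in which the flow equation is well posed.

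## 1 Introduction

In this paper we construct the spectral renormalization flow of the smooth Feshbach–Schur map for all values of the scaling parameter, and we find the smallest infrared exponent for which the construction works.

Spectral renormalization goes back to Bach, Fröhlich and Sigal [4]. One removes the states of field energy above $e^{-\alpha}$ by a Feshbach–Schur map, rescales the remaining states, and changes the spectral parameter. Smooth cutoffs were introduced by Bach, Chen, Fröhlich and Sigal [3] and studied further in [7, 10]. The method iterates a step of fixed size. It relies on an infrared exponent $\mu>0$, which makes each step contract the interaction. For a term $a^*(\varphi)$, the condition in [3] reads $|k|^{-1-\mu}\varphi\in L^2$.

The first continuous flow is due to Bach, Ballesteros and Fröhlich [1], for sharp cutoffs and a positive infrared exponent. They derived a differential equation for it formally and asked for a construction by the methods of evolution equations. Geisler [8] identified an obstacle: in a large family of weighted kernel norms, none both controls the operator norm and is submultiplicative.

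Bach, Ballesteros and Geisler [2] then proved the flow identity $\mathcal R_\beta\circ\mathcal R_\alpha=\mathcal R_{\alpha+\beta}$ for smooth cutoffs. In their theorem the admissible size of the interaction tends to zero as $\alpha\to\infty$, and the existence of a kernel for $\mathcal R_\alpha H$ is a hypothesis. They announce, without proof, a contraction estimate for iterates when $\mu>0$.

We prove the following.

- The flow identity holds for arbitrary bounded operators, whenever it makes sense.
- There is a submultiplicative norm lying between any two of the usual kernel norms with different expansion parameters.
- For every $\mu\ge0$, under one smallness condition independent of $\alpha$, the flow exists globally and converges. The interaction is $O(e^{-\mu\alpha})$, and it tends to zero also for $\mu=0$.
- The rate, the range of $\mu$, and the smooth cutoff of the interaction are all needed. In particular, the kernel assumed in [2] need not exist without such a cutoff.

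To our knowledge, the case $\mu=0$ has not been treated before for general kernels, by either a discrete or a continuous scheme. Infrared-singular models have been handled by means of symmetries, cancellations or preliminary transformations [6, 11, 14, 15]. Our theorem uses no such structure and does not contain those results. For self-adjoint Pauli–Fierz models, ground states under the condition $\varphi/|k|\in L^2$ are known by compactness methods [9]. Our operators need not be self-adjoint.

Several ingredients come from earlier work. The choice of $H_{\rm ph}$ as auxiliary operator is from [2], and the normalization of the spectral parameter is from [1]. Smoothly cut off interactions are used in [7]. The operators from which we build our norm occur in the Wick-ordering formulas of [3, 4]. The Riccati equation (4.1) is of Polchinski type [13] and is familiar in nuclear physics [5]. Our proof that the eigenvector is unique adapts an argument of Hasler and Herbst [12].

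### 1.1 Organization of the Paper

Section 2 contains the definitions and all main results, without proofs. The main theorems are Theorems 2.5 and 2.6. Section 3 proves the flow identity and the kernel estimates. Section 4 constructs the flow, derives its spectral consequences, and proves optimality.

## 2 Mathematical Framework and Main Results

### 2.1 The Renormalization Map

Let $\mathfrak F$ be the boson Fock space over $L^2(\mathbb R^3)$, with vacuum $\Omega$ and field energy $H_{\rm ph}=\int|k|\,a^*(k)a(k)\,dk$. Put $P(s)=\mathbf 1[H_{\rm ph}+s\le1]$. Unless stated otherwise, operators act on $\mathfrak H=\operatorname{Ran}P(0)$. A function $F(r)$ on $[0,1]$ also denotes the operator $F(H_{\rm ph})$, and $\|F\|_{C^1}=\sup|F|+\sup|F'|$.

Let $\Gamma_\alpha$ be the second quantization of $\varphi\mapsto e^{-3\alpha/2}\varphi(e^{-\alpha}\cdot)$, and set
$$S_\alpha(A)=e^\alpha P(0)\Gamma_\alpha A\Gamma_\alpha^*P(0),\qquad\alpha\ge0 .$$
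These maps form a semigroup, and $(S_\alpha F)(r)=e^\alpha F(e^{-\alpha}r)$.

Fix a smooth nonincreasing function $\eta$ with $\eta=1$ on $[0,\frac12]$, $\eta>0$ on $[0,1)$, and $\eta=0$ on $[1,\infty)$. Put $\eta_\alpha(r)=\eta(e^\alpha r)$. Define $\chi_\alpha=\eta_\alpha/\eta$ on $[0,1)$, extended by zero, and $\overline\chi_\alpha=(1-\chi_\alpha^2)^{1/2}$. Then
$$\chi_{\alpha+\beta}(r)=\chi_\alpha(r)\chi_\beta(e^\alpha r),$$
which is the identity required in [2, Def. 2.7]. We also use
$$d_\alpha=\frac{\overline\chi_\alpha^2}{r},\qquad \kappa_\alpha=\eta^2d_\alpha=\frac{\eta^2-\eta_\alpha^2}{r},\qquad c=\frac{1-\eta^2}{r},\qquad g=-(\eta^2)'.$$
Note that $0\le c\le2$ and $\partial_\alpha\kappa_\alpha(r)=e^\alpha g(e^\alpha r)$.

Let $H=H_{\rm ph}+V$ be bounded. We write $H\in\operatorname{dom}\widehat{\mathcal R}_\alpha$ if $H_{\overline\chi}=H_{\rm ph}+\overline\chi_\alpha V\overline\chi_\alpha$ is invertible on the closure of $\operatorname{Ran}\overline\chi_\alpha$. In that case, as in [2, Sect. 4],
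$$\widehat{\mathcal R}_\alpha H=S_\alpha\big(H_{\rm ph}+\chi_\alpha V\chi_\alpha-\chi_\alpha V\overline\chi_\alpha H_{\overline\chi}^{-1}\overline\chi_\alpha V\chi_\alpha\big).$$
This map is isospectral; in particular $\dim\ker\widehat{\mathcal R}_\alpha H=\dim\ker H$ [3, Thm. 2.1], [10, Thm. 1].

Write $D(\rho)=\{|z|<\rho\}$. Fix $0<r_Z<\frac12$ and put $D=D(r_Z)$.

**Definition 2.1.** A *normalized family* is an analytic map $H:D\to\mathcal B(\mathfrak H)$ with $\langle\Omega,H(z)\Omega\rangle=z$. Put $Q_\alpha(z)=\langle\Omega,\widehat{\mathcal R}_\alpha H(z)\,\Omega\rangle$ and
$$\mathcal U_\alpha=\{z\in D:\ H(z)\in\operatorname{dom}\widehat{\mathcal R}_s\text{ and }|Q_s(z)|<r_Z\text{ for all }s\in[0,\alpha]\}.$$
We say that $\mathcal R_\alpha H$ *exists* if $\mathcal U_\alpha$ is open and $Q_\alpha:\mathcal U_\alpha\to D$ is biholomorphic. We then denote the inverse by $E_\alpha$ and define the normalized family
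$$(\mathcal R_\alpha H)(\zeta)=\widehat{\mathcal R}_\alpha H(E_\alpha\zeta).$$

In [2], $Q_\alpha$ is inverted inside $D(e^{-\alpha}/4)$. For large $\alpha$ the domain has to follow the eigenvalue, which is why we use $\mathcal U_\alpha$.

**Theorem 2.2 (Flow Property).** *Let $\alpha,\beta\ge0$.*

*(a) Let $H\in\operatorname{dom}\widehat{\mathcal R}_\alpha$. Then $\widehat{\mathcal R}_\alpha H\in\operatorname{dom}\widehat{\mathcal R}_\beta$ if and only if $H\in\operatorname{dom}\widehat{\mathcal R}_{\alpha+\beta}$. In this case $\widehat{\mathcal R}_\beta\widehat{\mathcal R}_\alpha H=\widehat{\mathcal R}_{\alpha+\beta}H$.*

*(b) Let $H$ be a normalized family for which $\widetilde H=\mathcal R_\alpha H$ exists. Then $\mathcal R_\beta\widetilde H$ exists if and only if $\mathcal R_{\alpha+\beta}H$ does. In this case they are equal, and $E_{\alpha+\beta}=E_\alpha\circ\widetilde E_\beta$.*

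Unlike [2, Thms. 2.13, 2.15, 4.1], this needs no kernels, no smallness, and no invertibility of $H$. The analytic problem that remains is the existence of $\mathcal R_\alpha H$.

### 2.2 A Submultiplicative Norm for Kernels

Let $K=(k;\tilde k)=(k_1,\dots,k_m;\tilde k_1,\dots,\tilde k_n)$. We call $m+n$ the *degree*. Write $\Sigma k=\sum_i|k_i|$, let $|K|$ be the product of all $m+n$ moduli, and put
$$I_K=\{r\ge0:\ r+\Sigma k\le1,\ r+\Sigma\tilde k\le1\}.$$
A *kernel* is a sequence $w=(w_{m,n})_{m,n\ge0}$ of measurable functions $w_{m,n}(r;K)$, defined for $\Sigma k,\Sigma\tilde k<1$ and $r\in I_K$. They are symmetric in $k$ and in $\tilde k$, and $C^1$ in $r$. The associated operator is
$$\mathbb H[w]=\sum_{m,n}P(0)\int a^*(k)\,w_{m,n}(H_{\rm ph};K)\,a(\tilde k)\,\frac{dK}{|K|^{1/2}}\;P(0),$$
where $a^*(k)=\prod_ia^*(k_i)$ and $a(\tilde k)=\prod_ia(\tilde k_i)$. For $\xi>0$, the Banach space $\mathcal W^\xi$ is defined by the norm
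$$\|w\|^{(\xi)}=\sum_{m,n}\xi^{-m-n}\sum_{j=0}^1\Big\|\,|K|^{-3/2-\mu}\sup_{r\in I_K}|\partial_r^jw_{m,n}(r;K)|\,\Big\|_{L^2(dK)}.\tag{2.1}$$
This is the space of [2, 3] with an equivalent norm, after discarding the values of the kernels that $\mathbb H$ does not see. To go back, extend linearly in $r$ and by zero in $K$.

For $K'=(x_1,\dots,x_p;\tilde x_1,\dots,\tilde x_q)$ put
$$w^K_{p,q}(r;K')=\tbinom{m+p}{p}\tbinom{n+q}{q}\,w_{m+p,n+q}(r;k,x;\tilde k,\tilde x),$$
and, for $r\in I_K$,
$$\mathbb D[w](r;K)=P(r+\Sigma k)\sum_{p,q}\int a^*(x)\,w^K_{p,q}(H_{\rm ph}+r;K')\,a(\tilde x)\,\frac{dK'}{|K'|^{1/2}}\;P(r+\Sigma\tilde k).$$
The new norm replaces the kernel in (2.1) by the norm of this operator:
$$\|w\|_+=\sum_{m,n}\xi^{-m-n}\sum_{j=0}^1\Big\|\,|K|^{-3/2-\mu}\sup_{r\in I_K}\|\mathbb D[\partial_r^jw](r;K)\|_{\rm op}\Big\|_{L^2(dK)}.\tag{2.2}$$
Let $\mathcal A^\xi$ be the closure in this norm of the kernels in $\mathcal W^\xi$ with finitely many nonzero components. Let $C_0^1$ consist of the $F\in C^1[0,1]$ with $F(1)=F'(1)=0$, extended by zero.

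**Theorem 2.3.** *Let $\mu\ge-\frac14$ and $0<\xi'<\xi$. Then $\mathcal A^\xi$ is a Banach space, $\mathcal W^{\xi'}\subset\mathcal A^\xi\subset\mathcal W^\xi$, and*
$$\|w\|^{(\xi)}\le\|w\|_+\le C_{\xi,\xi'}\|w\|^{(\xi')},\qquad\|\mathbb H[w]\|_{\rm op}\le\|w\|_+ .\tag{2.3}$$
*For each $F\in C_0^1$ there is a bilinear product $*_F$ on $\mathcal A^\xi$ with*
$$\mathbb H[y*_Fw]=\mathbb H[y]\,F\,\mathbb H[w],\qquad\|y*_Fw\|_+\le\|F\|_{C^1}\|y\|_+\|w\|_+ .\tag{2.4}$$

This is consistent with [8], because (2.2) is not a weighted sum of norms of the individual components.

For $f\in C^1[0,1]$, the kernels $fw$ and $wf$ are obtained by multiplying $w_{m,n}$ by $f(r+\Sigma k)$ and $f(r+\Sigma\tilde k)$, respectively. They represent $f\,\mathbb H[w]$ and $\mathbb H[w]f$. Scaling acts on kernels by
$$(S_tw)_{m,n}(r;K)=e^{t(1-m-n)}w_{m,n}(e^{-t}r;e^{-t}K),$$
so that $\mathbb H[S_tw]=S_t\mathbb H[w]$. We write $\Pi_M$ for the projection onto degree $M$.

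### 2.3 Main Theorems: The Global Flow

Write $X\in\mathcal A^\xi$ as $X=v+Y$ with $v=\Pi_0X\in C^1[0,1]$, and assume $\sup|v|<\frac12$. Define
$$Z=(1+cv)^{-1},\qquad U[X]=vZ+Z\,\mathbb H[Y]Z,\qquad H[X]=H_{\rm ph}+\eta\,U[X]\,\eta .$$
The free part of $H[X]$ is $(r+v)Z$, which equals $r+v$ for $r\le\frac12$. These coordinates remove all terms that are independent of $Y$ or linear in $Y$ from the nonlinearity of the flow. That nonlinearity is
$$N(X)=Y*_GY+fY+Yf,\qquad G=gZ^2,\quad\tau=\Pi_0(Y*_GY),\quad f=cZ\tau ,$$
and the *flow equation* is
$$X_t=S_tX_0-\int_0^tS_{t-s}N(X_s)\,ds.\tag{2.5}$$
It is the integrated form of $\partial_tX=\mathcal LX-N(X)$, where $\mathcal L$ generates $S_t$. A solution is a continuous $\mathcal A^\xi$-valued function with $\sup|v_t|<\frac12$ that satisfies (2.5).

**Hypothesis 2.4.** Let $\mu\ge0$, $\xi>0$, $b\ge0$ and $r_Z+b<\frac12$. The map $z\mapsto X(z)=v(z)+Y(z)$ is analytic from $D$ to $\mathcal A^\xi$, and
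$$v(z,0)=z,\qquad|\partial_rv(z,r)|\le b,\qquad\|Y(z)\|_+\le\epsilon .$$

From now on, the constants $C$ and $\epsilon_0>0$ depend only on $\eta,\xi,\mu,r_Z,b$.

**Theorem 2.5 (Main Theorem: Global Flow).** *Assume Hypothesis 2.4 with $\epsilon\le\epsilon_0$, and let $H(z)=H[X(z)]$.*

*(a) $\mathcal R_\alpha H$ exists for every $\alpha\ge0$, and $\mathcal R_\beta\mathcal R_\alpha H=\mathcal R_{\alpha+\beta}H$ for all $\alpha,\beta\ge0$.*

*(b) For $\zeta\in D$, equation (2.5) with $X_0=X(E_\alpha\zeta)$ has a unique solution on $[0,\alpha]$. Its final value $X^\alpha(\zeta)=v^\alpha(\zeta)+Y^\alpha(\zeta)$ is analytic in $\zeta$, and $(\mathcal R_\alpha H)(\zeta)=H[X^\alpha(\zeta)]$. Moreover,*
$$v^\alpha(\zeta,0)=\zeta,\qquad|\partial_rv^\alpha|\le b+C\epsilon^2,\qquad\|Y^\alpha(\zeta)\|_+\le C\epsilon\,e^{-\mu\alpha}.$$

*(c) There is $\sigma\in\mathbb C$ such that*
$$\lim_{\alpha\to\infty}\ \sup_{\zeta\in D}\|X^\alpha(\zeta)-(\zeta+\sigma r)\|_+=0 .$$
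*The family $H[\zeta+\sigma r]$ is a fixed point of every $\mathcal R_\alpha$.*

**Theorem 2.6 (Main Theorem: Spectral Parameter).** *Under the same assumptions, $\bigcap_\alpha\mathcal U_\alpha$ consists of one point $z_*$, and*
$$|z_*|\le C\epsilon^2,\qquad\operatorname{diam}\mathcal U_\alpha\le Ce^{-(1-C\epsilon^2)\alpha},\qquad\dim\ker H(z_*)=1 .$$

The results extend to data in the usual coordinates and the usual norm.

**Corollary 2.7.** *Assume Hypothesis 2.4 with $\mathcal W^\xi$ and $\|\cdot\|^{(\xi)}$ in place of $\mathcal A^\xi$ and $\|\cdot\|_+$, and with $\epsilon\le\epsilon_0$. Let*
$$H(z)=H_{\rm ph}+v(z)+\eta\,\mathbb H[Y(z)]\,\eta .$$
*Then the conclusions of Theorems 2.5(a) and 2.6 hold. For $\alpha\ge\log2$ we have $\mathcal R_\alpha H=H[X^\alpha]$, where $X^\alpha$ obeys the bounds in Theorem 2.5(b) and converges as in Theorem 2.5(c). In particular, $\mathcal R_\alpha H$ then has a kernel in the same space $\mathcal W^\xi$, whose interaction part has norm at most $C\epsilon e^{-\mu\alpha}$.*

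This covers the parameter range $r_Z<\frac14$, $b\le\frac1{10}$ of [2]. For smoothly cut off interactions it gives, in continuous time, the exponential contraction announced in [2, Announcement 2.16]. We do not use the additional derivative norms that define the polydiscs there. If $H(z)=H_0+z$, then $-z_*$ is an eigenvalue of $H_0$.

**Proposition 2.8 (Optimality).**

*(i) The exponent $\mu$ in the decay estimate of Theorem 2.5(b) cannot be increased.*

*(ii) For $-\frac14\le\mu<0$, statements (a) and (b) of Theorem 2.5 cannot both hold, whatever $\epsilon_0$ and $C$ are.*

*(iii) The factors $\eta$ in Corollary 2.7 cannot be dropped. There are arbitrarily small $Y\in\mathcal W^\xi$ such that, for $\alpha\ge\log2$ and $|z|\le e^{-\alpha}/4$, the operator $\widehat{\mathcal R}_\alpha(H_{\rm ph}+z+\mathbb H[Y])$, whenever defined, has no kernel in $\mathcal W^\xi$.*

## 3 Proofs of Sections 2.1 and 2.2: Flow Property and Kernels

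### 3.1 Proof of Theorem 2.2

We use repeatedly that $1+AB$ is invertible if and only if $1+BA$ is, and that then $B(1+AB)^{-1}=(1+BA)^{-1}B$. On the closure of $\operatorname{Ran}\overline\chi_\alpha$ we have $H_{\rm ph}\ge e^{-\alpha}/2$ and $H_{\overline\chi}=H_{\rm ph}(1+H_{\rm ph}^{-1}\overline\chi_\alpha V\overline\chi_\alpha)$. Hence $H\in\operatorname{dom}\widehat{\mathcal R}_\alpha$ if and only if $1+d_\alpha V$ is invertible, and then
$$\widehat{\mathcal R}_\alpha H=H_{\rm ph}+S_\alpha(\chi_\alpha V_\alpha\chi_\alpha),\qquad V_\alpha=V(1+d_\alpha V)^{-1}.\tag{3.1}$$

Put $d'(r)=\overline\chi_\beta^2(e^\alpha r)/r$. Then $d_{\alpha+\beta}=d_\alpha+\chi_\alpha^2d'$, so
$$1+d_{\alpha+\beta}V=(1+\chi_\alpha^2d'V_\alpha)(1+d_\alpha V).$$
The first factor is invertible if and only if $1+d'\chi_\alpha V_\alpha\chi_\alpha$ is. After scaling, this is the condition $\widehat{\mathcal R}_\alpha H\in\operatorname{dom}\widehat{\mathcal R}_\beta$. When it holds,
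$$\chi_\alpha V_\alpha\chi_\alpha(1+d'\chi_\alpha V_\alpha\chi_\alpha)^{-1}=\chi_\alpha V_\alpha(1+\chi_\alpha^2d'V_\alpha)^{-1}\chi_\alpha=\chi_\alpha V_{\alpha+\beta}\chi_\alpha .$$
Multiplying on both sides by $\chi_\beta(e^\alpha r)$ and applying $S_{\alpha+\beta}$ proves (a).

By (a), $Q_{\alpha+s}\circ E_\alpha=\widetilde Q_s$, and the two sides have the same domain. Thus $\mathcal U_{\alpha+\beta}=E_\alpha(\widetilde{\mathcal U}_\beta)$, and (b) follows. ∎

### 3.2 Proof of Theorem 2.3

The critical case needs two auxiliary norms, which we treat at the same time. Let $\min K$ be the smallest modulus in $K$, with value $1$ in degree zero. Consider the weights
$$\varpi_-=|K|^{-5/4}\ \le\ \varpi_\circ=|K|^{-5/4}(\min K)^{-1/4-\mu}\ \le\ \varpi_+=|K|^{-3/2-\mu}.$$
For $\nu\in\{-,\circ,+\}$, let $\|\cdot\|_\nu$ be the norm (2.2) with weight $\varpi_\nu$. The suprema over $r$ are measurable in $K$, because the matrix elements of $\mathbb D$ are continuous in $r$.

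**Step 1: Comparison of norms.** We have $\langle\Omega,\mathbb D[w](r;K)\Omega\rangle=w_{m,n}(r;K)$, and $\mathbb D[w](0;\emptyset)=\mathbb H[w]$. This gives the first and last inequalities in (2.3).

For $\phi\in\mathfrak H$,
$$\int|x_1|\cdots|x_p|\,\|a(x)\phi\|^2dx\le\langle\phi,H_{\rm ph}^p\phi\rangle\le\|\phi\|^2 .$$
By Cauchy–Schwarz, the $(p,q)$ term of $\mathbb D[w](r;K)$ therefore has norm at most $\big\||K'|^{-1}\sup_r|w^K_{p,q}|\big\|_{L^2(dK')}$. Since $\Sigma x,\Sigma\tilde x\le1$, the inequality between arithmetic and geometric means gives
$$\varpi_\nu(K)\,|K'|^{-1}\le\varpi_\nu(K,K')\,|K'|^{1/4}\le(p^pq^q)^{-1/4}\varpi_\nu(K,K').$$
Choose $\lambda=1/\xi'-1/\xi$, and use $p^{-p/4}\le C_\lambda\lambda^p$ and
$$\sum_{m+p=M}\tbinom Mp\xi^{-m}\lambda^p=(\xi')^{-M}.$$
This proves the middle inequality in (2.3). The same proof works for each of the three weights.

It also shows that each summand of (2.2) is a continuous seminorm on $\mathcal W^\xi$. Hence $\|\cdot\|_+$ is lower semicontinuous on $\mathcal W^\xi$ and dominates its norm. So the kernels with $\|w\|_+<\infty$ form a Banach space, and $\mathcal A^\xi$ is a closed subspace of it. Truncations converge in $\mathcal W^{\xi'}$, so $\mathcal W^{\xi'}\subset\mathcal A^\xi$.

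Since $\varpi_\circ=\varpi_+$ in degree one, the comparison also yields
$$\|\Pi_0w\|_{C^1}\le\|w\|_-,\qquad\|\Pi_1w\|_\nu\le C\|w\|_\nu,\qquad\|\Pi_1w\|_+\le C\|w\|_\circ .\tag{3.2}$$

**Step 2: The product.** For kernels with finitely many components, Wick's theorem and the pull-through formula ([4]; see [8, Prop. 2.1] for this form) give $\mathbb H[y]F\,\mathbb H[w]=\mathbb H[y*_Fw]$, where
$$\begin{aligned}(y*_Fw)_{m,n}(r;K)=\operatorname{Sym}\sum_{\substack{m_1+m_2=m\\ n_1+n_2=n}}\sum_{l\ge0}&\ l!\tbinom{n_1+l}{l}\tbinom{m_2+l}{l}\int\frac{dx}{|x_1|\cdots|x_l|}\;y_{m_1,n_1+l}(r+\Sigma k^2;k^1;\tilde k^1,x)\\&\times F(r+\Sigma k^2+\Sigma\tilde k^1+\Sigma x)\;w_{m_2+l,n_2}(r+\Sigma\tilde k^1;k^2,x;\tilde k^2).\end{aligned}\tag{3.3}$$
Here $K$ is split into $K^i=(k^i;\tilde k^i)$ of type $(m_i,n_i)$, and Sym averages over permutations of $k$ and of $\tilde k$.

Where $F\neq0$, the arguments of $y$ and $w$ lie in their domains. Since $F\in C_0^1$, the integrand is $C^1$ in $r$, and dominated convergence gives
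$$\partial_r(y*_Fw)=(\partial_ry)*_Fw+y*_{F'}w+y*_F\partial_rw .\tag{3.4}$$

**Step 3: A Leibniz rule.** For a single momentum $k$, let $\partial_kw$ have the components $(m+1)w_{m+1,n}(r;k,\cdot\,;\cdot)$. Define $\tilde\partial_k$ in the same way with an annihilation variable. Let $T_s$ denote the shift $r\mapsto r+s$.

A distinguished creation variable in (3.3) belongs to $k^1$ or to $k^2$, in the proportions $m_1:m_2$. Using $m_2\binom{m_2+l}{l}=(m_2+l)\binom{m_2-1+l}{l}$ in the second case, we obtain
$$\partial_k(y*_Fw)=(\partial_ky)*_Fw+(T_{|k|}y)*_{T_{|k|}F}\partial_kw .$$
In the same way,
$$\tilde\partial_k(y*_Fw)=(\tilde\partial_ky)*_{T_{|k|}F}T_{|k|}w+y*_F\tilde\partial_kw .$$

Now $w^K=\partial_{k_1}\cdots\partial_{k_m}\tilde\partial_{\tilde k_1}\cdots\tilde\partial_{\tilde k_n}w/(m!\,n!)$. We iterate the two rules and apply Wick's theorem again, which gives
$$\begin{aligned}\mathbb D[y*_Fw](r;K)=\operatorname{Sym}\sum_{\substack{m_1+m_2=m\\ n_1+n_2=n}}&\mathbb D[y](r+\Sigma k^2;K^1)\\&\times F(H_{\rm ph}+r+\Sigma k^2+\Sigma\tilde k^1)\;\mathbb D[w](r+\Sigma\tilde k^1;K^2).\end{aligned}\tag{3.5}$$
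The factorials turn the sums over subsets of variables into the averages denoted by Sym. The two inner projections are absorbed by $F$.

No combinatorial factor is left in (3.5). The identity needs only continuity in $r$, so it applies to each term of (3.4). Take operator norms and then weighted $L^2$ norms. The weights $\varpi_\pm$ are multiplicative, and
$$\varpi_\circ(K)\le\varpi_\circ(K^1)\varpi_-(K^2)+\varpi_-(K^1)\varpi_\circ(K^2).$$
We conclude that
$$\begin{aligned}\|y*_Fw\|_\pm&\le\|F\|_{C^1}\|y\|_\pm\|w\|_\pm,\\ \|y*_Fw\|_\circ&\le\|F\|_{C^1}\big(\|y\|_\circ\|w\|_-+\|y\|_-\|w\|_\circ\big).\end{aligned}\tag{3.6}$$
The product and these bounds extend to $\mathcal A^\xi$ by density. ∎

Since $\mathbb D[fw](r;K)=f(H_{\rm ph}+r+\Sigma k)\,\mathbb D[w](r;K)$, and similarly for $wf$, we also have
$$\|fw\|_\nu,\ \|wf\|_\nu\le\|f\|_{C^1}\|w\|_\nu .\tag{3.7}$$

### 3.3 Scaling Estimates

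For $M\ge1$ put
$$\gamma_M^+=1-(1+\mu)M,\qquad\gamma_M^\circ=-\mu-\tfrac34(M-1),\qquad\gamma_M^-=1-\tfrac34M,$$
and put $\gamma^\nu_0=1$.

**Lemma 3.1.** *The semigroup $S_t$ is strongly continuous on $\mathcal A^\xi$, and $\|S_tw\|_\nu\le e^t\|w\|_\nu$. If $\mu\ge0$, then the following also hold.*

*(a) $S_{\log2}$ maps $\mathcal A^{2\xi}$ boundedly into $\mathcal A^\xi$.*

*(b) If $M\in\{1,2\}$ and $w$ has no components of degree below $M$, then $\|S_tw\|_\nu\le Ce^{\gamma^\nu_Mt}\|w\|_\nu$.*

*(c) If $w=\Pi_1w$, then $\int_0^\infty\|S_tw\|_-^2\,dt\le C\|w\|_+^2$.*

*(d) If $\Pi_0w=0$, then $\|S_tw\|_+\to0$ as $t\to\infty$.*

*Proof.* In degree $M$, the operator $\mathbb D[S_tw](r;K)$ is a compression of
$$e^{t(1-M)}\,\Gamma_t\,\mathbb D[w](e^{-t}r;e^{-t}K)\,\Gamma_t^* .$$
A change of variables shows that $S_t$ multiplies the degree-$M$ terms of (2.1) and (2.2), taken with weight $\varpi_\nu$, by at most $e^{\gamma^\nu_Mt}$. This gives the bound $e^t$, and also (a). Dilations are strongly continuous in each component of (2.1). Strong continuity on $\mathcal A^\xi$ follows from (2.3) and density.

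For (b) we may assume $t\ge1$. We have $\gamma^\nu_{j+1}\le\gamma_j^\nu-\frac34$ and $2e^{-3/4}<1$, so $2^je^{\gamma_j^\nu t}$ decreases in $j$. Apply the upper bound of (2.3) with $\xi'=\xi/2$, then the scaling estimate, and then the lower bound of (2.3).

For (c), let $h(k)$ be one of the suprema in (2.1). Its contribution to $\|S_tw\|_-^2$ is at most
$$Ce^{t/2}\int_{|k|\le e^{-t}}h(k)^2|k|^{-5/2}dk .$$
Integrating over $t$ gives at most $2C\int h^2|k|^{-3}dk$.

For (d), the contribution of $h$ to $\|S_tw\|_+^2$ is at most $C\int_{|k|\le e^{-t}}h^2|k|^{-3-2\mu}dk$, which tends to zero. The higher degrees are covered by (b). ∎

## 4 Proofs of Section 2.3: The Global Flow

### 4.1 The Flow Equation

By (3.6) and (3.7), $N$ is analytic on $\{\sup|v|<\frac12\}$. It is bounded and Lipschitz on bounded subsets on which $\sup|v|$ stays away from $\frac12$. The contraction principle gives unique local solutions of (2.5), which depend analytically on the data. The time of existence is uniform on such subsets.

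**Lemma 4.1.** *Let $X_t$ solve (2.5) on $[0,T]$, and put $U_t=U[X_t]$. For $t\le T$ we have $H[X_0]\in\operatorname{dom}\widehat{\mathcal R}_t$, and*
$$\widehat{\mathcal R}_tH[X_0]=H[X_t],\qquad U_t=S_t\big(U_0(1+\kappa_tU_0)^{-1}\big).$$

*Proof.* We identify kernels with their operators and write $u=vZ$ and $W=ZYZ$. Fix $t$. For $s\le t$, let $\check A=S_{t-s}A_s$ for $A=v,u,\tau,Y,W,U$. Put
$$\check c=e^{s-t}c(e^{s-t}r),\quad\check g=e^{s-t}g(e^{s-t}r),\quad\check Z=(1+\check c\check v)^{-1},\quad\check f=\check c\check Z\check\tau .$$
Then $\partial_s\check c=\check g$, $\check u=\check v\check Z$ and $\check W=\check Z\check Y\check Z$. By (2.5), $\check v$ and $\check Y$ are continuously differentiable in norm, with
$$\partial_s\check v=-\check\tau,\qquad\partial_s\check Y=\check\tau-S_{t-s}(YGY)-\check f\check Y-\check Y\check f .$$
It follows that
$$\partial_s\check Z=(\check f-\check g\check u)\check Z,\qquad\partial_s\check u=-\check g\check u^2-\check\tau\check Z^2 .$$
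In $\partial_s\check U$ the terms with $\check f$ and $\check\tau$ cancel, leaving
$$\partial_s\check U=-\check g\check u^2-\check g\check u\check W-\check W\check u\check g-\check ZS_{t-s}(YGY)\check Z=-S_{t-s}(U_sgU_s).$$
Therefore
$$U_t=S_tU_0-\int_0^tS_{t-s}(U_sgU_s)\,ds.\tag{4.1}$$

For small $t$, the operator $A_t=U_0(1+\kappa_tU_0)^{-1}$ exists and satisfies $\partial_tA_t=-A_t(\partial_t\kappa_t)A_t$. Since $\partial_t\kappa_t$ is supported in $[0,e^{-t}]$,
$$S_t\big(A_t(\partial_t\kappa_t)A_t\big)=S_t(A_t)\,g\,S_t(A_t).$$
So $S_tA_t$ also solves (4.1). By Gronwall's inequality it equals $U_t$.

On the other hand, apply (3.1) with $V=\eta U_0\eta$. It shows that $H[X_0]\in\operatorname{dom}\widehat{\mathcal R}_t$ exactly when $1+\kappa_tU_0$ is invertible, and that then
$$\widehat{\mathcal R}_tH[X_0]=H_{\rm ph}+\eta\,S_t(A_t)\,\eta .$$
This proves the lemma for small $t$, with a step size that is uniform along the solution. Theorem 2.2(a) extends the first identity to $[0,T]$. The second follows because $\eta$ is injective and has dense range on $\mathfrak H$. ∎

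### 4.2 Estimates Uniform in the Scaling Parameter

Put $\delta=\frac14(\frac12-r_Z-b)$.

**Proposition 4.2.** *Let $|v_0(0)|\le r_Z$, $|\partial_rv_0|\le b+\delta$ and $\|Y_0\|_+\le\epsilon$, with $\epsilon$ sufficiently small. The solution of (2.5) exists at least until the first time at which $|v_t(0)|=r_Z+\delta$, and for all times if there is none. Up to that time,*
$$\|Y_t\|_+\le C\epsilon e^{-\mu t},\qquad\int_0^t\|Y_s\|_-^2\,ds\le C\epsilon^2,\qquad|\tau_t(0)|\le C\epsilon^2,\tag{4.2}$$
$$\|Y_t-S_tY_0\|_++\sup_r\big|\partial_rv_t(r)-(\partial_rv_0)(e^{-t}r)\big|\le C\epsilon^2.\tag{4.3}$$

*Proof.* Consider an interval of existence $[0,T]$ on which $|v_t(0)|\le r_Z+\delta$ and $|\partial_rv_t|\le b+2\delta$, and for which
$$A=\sup_{t\le T}e^{\mu t}\|Y_t\|_+,\qquad B=\Big(\int_0^T\|Y_t\|_-^2\,dt\Big)^{1/2}$$
satisfy $A+B\le1$. Then $|v_t|\le\frac12-\delta$, so $Z$ and $G$ are bounded in $C^1$. Write $Y^{(1)}=\Pi_1Y$ and $Y^{(2)}=Y-Y^{(1)}$.

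**Step 1: The nonlinearity.** By (3.2), (3.6) and (3.7),
$$\|\tau\|_{C^1}+\|N\|_-\le C\|Y\|_-^2,\qquad\|N\|_\circ\le C\|Y\|_+\|Y\|_-,\qquad\|N\|_+\le C\|Y\|_+^2 .\tag{4.4}$$
By (3.3), the product of two kernels of degree one has no component of degree one. Hence
$$\Pi_1(Y*_GY)=\Pi_1\big(Y^{(2)}*_GY+Y^{(1)}*_GY^{(2)}\big).$$
The last inequality in (3.2) and the second one in (3.6) now give
$$\|\Pi_1N\|_+\le C\big(\|Y\|_+\|Y^{(2)}\|_-+\|Y\|_-\|Y^{(2)}\|_\circ+\|Y\|_+\|Y\|_-^2\big).\tag{4.5}$$
This estimate replaces the contraction that is missing at $\mu=0$.

**Step 2: Degrees two and higher.** We have $\gamma_2^-=-\frac12$, $\gamma_2^\circ=-\mu-\frac34$ and $\gamma_2^+=-1-2\mu$. Insert Lemma 3.1(b) and (4.4) into (2.5). Young's convolution inequality yields, with time integrals over $[0,T]$,
$$\int\|Y^{(2)}_t\|_-\,dt\le C(\epsilon+B^2),\qquad\Big(\int e^{2\mu t}\|Y_t^{(2)}\|_\circ^2\,dt\Big)^{1/2}\le C(\epsilon+AB),\tag{4.6}$$
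$$e^{\mu t}\|Y_t^{(2)}-S_tY_0^{(2)}\|_+\le CA^2.\tag{4.7}$$

**Step 3: Degree one.** By (4.5), (4.6) and Cauchy–Schwarz,
$$\Lambda:=\int_0^Te^{\mu s}\|\Pi_1N(X_s)\|_+\,ds\le C\big(\epsilon(A+B)+AB^2\big).$$
We apply Lemma 3.1(b) with $\gamma_1^+=-\mu$, and Lemma 3.1(c) together with Minkowski's integral inequality. They give, respectively,
$$e^{\mu t}\|Y_t^{(1)}-S_tY_0^{(1)}\|_+\le C\Lambda,\qquad\Big(\int_0^T\|Y_t^{(1)}\|_-^2\,dt\Big)^{1/2}\le C(\epsilon+\Lambda).\tag{4.8}$$

**Step 4: Conclusion.** Together, (4.6)–(4.8) give
$$A+B\le C_1\big(\epsilon+(A+B)^2\big),$$
where $C_1\ge1$ does not depend on $T$. The left side is continuous in $T$ and is at most $\epsilon$ at $T=0$. Hence $A+B\le2C_1\epsilon$, provided $4C_1^2\epsilon<1$.

Since $\Pi_0N=\tau$,
$$\partial_rv_t(r)=(\partial_rv_0)(e^{-t}r)-\int_0^t(\partial_r\tau_s)(e^{s-t}r)\,ds,$$
and the integral is bounded by $CB^2$. This proves (4.2) and (4.3) on $[0,T]$. For small $\epsilon$, the assumed bounds on $A+B$ and $\partial_rv_t$ are strictly improved. The solution therefore continues as long as $|v_t(0)|<r_Z+\delta$. ∎

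### 4.3 Renormalization of the Spectral Parameter

**Lemma 4.3.** *Let $H$ be a normalized family, and let $T\ge0$, $h>0$ and $\theta<r_Z$. Suppose that, for each $t\le T$ and $z\in\mathcal U_t$, we have $H(z)\in\operatorname{dom}\widehat{\mathcal R}_s$ for all $s\le t+h$, and*
$$|e^{-s'}Q_{s'}(z)-e^{-s}Q_s(z)|\le\theta\,(e^{-s}-e^{-s'}),\qquad0\le s\le s'\le t+h.\tag{4.9}$$
*Then $\mathcal R_tH$ exists for all $t\le T$.*

*Proof.* The claim is clear for $t=0$. Assume it for $t$, and let $0<h'\le h$. By (3.1), $\Phi=Q_{t+h'}\circ E_t$ is analytic on $D$. By (4.9),
$$|\Phi(\zeta)-e^{h'}\zeta|\le\theta(e^{h'}-1).$$
Rouché's theorem on circles of radius close to $r_Z$ shows that $\Phi$ takes each value in $D$ exactly once. Moreover, by (4.9), $|Q_{t+h'}(z)|<r_Z$ implies $|Q_s(z)|<r_Z$ for all $s\le t+h'$. Thus $\mathcal U_{t+h'}=E_t(\Phi^{-1}(D))$, and $Q_{t+h'}$ maps this open set biholomorphically onto $D$. ∎

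*Proof of Theorem 2.5(a), (b).* Let $X_s(z)$ be the solution starting at $X(z)$. By Lemma 4.1, $Q_s(z)=v_s(z,0)$ while this solution exists. By (2.5),
$$\partial_s(e^{-s}Q_s)=-e^{-s}\tau_s(0).$$
So Proposition 4.2 gives (4.9), with $\theta=C\epsilon^2$, as long as $|Q_s|\le r_Z+\delta$. We take $\epsilon$ so small that $\theta\le r_Z/16$.

If $z\in\mathcal U_t$, then $|Q_s|$ does not reach $r_Z+\delta$ before time $t$. By (4.9), it does not reach this value before time $t+h$ either, where $h>0$ depends only on $r_Z$ and $\delta$. Lemma 4.3 therefore applies for every $T$. Theorem 2.2(b) completes (a). Statement (b) follows from Lemma 4.1, (4.2) and (4.3). ∎

*Proof of the first assertions of Theorem 2.6.* By (4.9), the map $\phi_t=Q_t\circ E_{t+1}$ satisfies $|\phi_t(\zeta)-e^{-1}\zeta|\le\theta$ on $D$. It therefore maps $D$ into $D(r_Z/2)$. On that smaller disc, Cauchy's estimate gives $|\phi_t'|\le e^{-1}+2\theta/r_Z$. Since $E_n=\phi_0\circ\dots\circ\phi_{n-1}$, the diameter bound follows. Also,
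$$\mathcal U_{t+1}\subset E_t\big(\overline{D(r_Z/2)}\big)\subset\mathcal U_t ,\tag{4.10}$$
and the set in the middle is compact. So the sets $\mathcal U_t$ have exactly one common point $z_*$. Letting $s'\to\infty$ in (4.9) gives
$$|Q_s(z_*)|\le\theta\qquad\text{for all }s\ge0 .\tag{4.11}$$
For $s=0$ this is the bound on $z_*$. ∎

### 4.4 Convergence to a Fixed Point

*Proof of Theorem 2.5(c).* Let $a(T)=\sup_{z\in\mathcal U_T}\|Y_T(z)\|_+$, so that $a(T)\le C\epsilon$. For small $\epsilon$ we may restart Proposition 4.2 at time $T$, with $a(T)$ in place of $\epsilon$. By (4.3),
$$\|Y_t(z)-S_{t-T}Y_T(z)\|_+\le Ca(T)^2,\qquad t\ge T,\ z\in\mathcal U_t .$$
By (4.10), $Y_T(\mathcal U_{T+1})$ is relatively compact. By Lemma 3.1(b) and (d), $S_{t-T}$ tends to zero uniformly on this set. Thus $a_\infty=\limsup_ta(t)$ satisfies $a_\infty\le Ca(T)^2$ for every $T$. It follows that $a_\infty\le Ca_\infty^2\le C'\epsilon\,a_\infty$, so $a_\infty=0$.

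Put $\sigma_T=\partial_rv_T(z_*,0)$. The sets $\mathcal U_t$ shrink to $z_*$, and $z\mapsto v_T(z)$ is continuous with values in $C^1$. The restarted estimate (4.3) therefore gives
$$\limsup_{t\to\infty}\ \sup_{z\in\mathcal U_t,\ r\in[0,1]}|\partial_rv_t(z,r)-\sigma_T|\le Ca(T)^2 .$$
So $\sigma_T$ has a limit $\sigma$, and $\partial_rv^\alpha\to\sigma$ uniformly. Since $v^\alpha(\zeta,0)=\zeta$, this proves the convergence.

Finally, if $X(z)=z+\sigma r$, then $N=0$ and $X_t(z)=e^tz+\sigma r$. This family is therefore fixed. ∎

### 4.5 The Eigenvector

We complete the proof of Theorem 2.6. All quantities are now evaluated at $z_*$, so (4.2) holds for all $t$. For $\mu=0$ the interaction is only known to be square integrable in $t$, which does not allow us to sum the increments of approximate eigenvectors. We bound their norms instead.

**Step 1: A uniform bound.** Let $J_t=(1+\kappa_tU_0)^{-1}$, which exists by Lemma 4.1, and put $M_t=e^{-t}S_t(J_t^*J_t)$. Since $\partial_tJ_t=-J_t(\partial_t\kappa_t)U_0J_t$, we obtain, as for (4.1),
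$$M_t=1-\int_0^te^{s-t}S_{t-s}\big(U_s^*gM_s+M_sgU_s\big)\,ds.\tag{4.12}$$
Let $Y^*$ be the kernel of $\mathbb H[Y]^*$; it has the same norms as $Y$. Let $L_t\in\mathcal A^\xi$ solve the linear equation
$$L_t=e^{-t}S_t\big(|Z_0|^{-2}\big)-\int_0^te^{s-t}S_{t-s}\big(Y_s^**_{\overline G_s}L_s+L_s*_{G_s}Y_s+\overline f_sL_s+L_sf_s\big)\,ds .$$
The identity $\partial_s\check Z=(\check f-\check g\check u)\check Z$ from the proof of Lemma 4.1 shows that $\overline Z_t\mathbb H[L_t]Z_t$ solves (4.12). By Gronwall's inequality it equals $M_t$. In particular,
$$\|J_t\Omega\|^2=(\Pi_0L_t)(0).$$

Put $L^\perp=L-\Pi_0L$ and $\ell=\sup_{s\le T}\|L_s\|_-$. By Lemma 3.1(b),
$$\|L_t^\perp\|_-\le C\ell\int_0^te^{-3(t-s)/4}\|Y_s\|_-\,ds .$$
By (4.2), the function $t\mapsto\|L_t^\perp\|_-$ is bounded by $C\epsilon\ell$ in both $L^\infty(0,T)$ and $L^2(0,T)$.

The product of $\Pi_0L$ with $Y$ or $Y^*$ has no component of degree zero, and $e^{-t}S_t$ is a contraction on $C^1$. Hence
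$$\|\Pi_0L_t\|_{C^1}\le C+C\int_0^t\big(\|Y_s\|_-\|L_s^\perp\|_-+\ell\,\|Y_s\|_-^2\big)\,ds\le C+C\epsilon^2\ell .$$
Thus $\ell\le C+C\epsilon\ell$, and so $\sup_t\|J_t\Omega\|\le C$.

**Step 2: Existence.** The vectors $\varphi_t=J_t\Omega$ satisfy $\varphi_t+\kappa_tU_0\varphi_t=\Omega$. Therefore $\langle\Omega,\varphi_t\rangle=1$ and
$$(H_{\rm ph}+\eta^2U_0)\varphi_t=\eta_t^2U_0J_t\Omega .$$
The right side has norm at most $e^{-t}\|U_t\|_{\rm op}$, which tends to zero. A weak limit point $\varphi$ thus satisfies $(H_{\rm ph}+\eta^2U_0)\varphi=0$ and $\langle\Omega,\varphi\rangle=1$. Put
$$\psi=\mathbf 1_{[0,1/2]}\varphi-\mathbf 1_{(1/2,1]}H_{\rm ph}^{-1}\eta\,U_0\varphi .$$
Then $\eta\psi=\varphi$ and $\langle\Omega,\psi\rangle=1$. Moreover, $H(z_*)\psi=H_{\rm ph}\psi+\eta U_0\varphi=0$.

**Step 3: Uniqueness.** We follow the idea of [12]. Suppose $H(z_*)\psi=0$ and $\langle\Omega,\psi\rangle=0$. With $V=H(z_*)-H_{\rm ph}$ we have $(1+d_tV)\psi=\chi_t^2\psi$. By (3.1), $\Gamma_t\chi_t\psi$ then lies in $\ker H[X_t]$.

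By (4.11) and $|\partial_rv_t|\le\frac12$, the free part $(r+v_t)Z_t$ of $H[X_t]$ has modulus at least $\frac1{64}$ for $r\ge\frac18$. The interaction part has operator norm at most $C\|Y_t\|_-$.

Put $m(t)=\|\chi_t\psi\|^2$, which decreases to zero. Since $\chi_t=\chi_{t+1}=1$ on $[0,e^{-t}/8]$,
$$m(t)-m(t+1)\le\big\|\mathbf 1[H_{\rm ph}\ge e^{-t}/8]\,\chi_t\psi\big\|^2\le C\|Y_t\|_-^2\,m(0).$$
Integration over $t\ge0$ gives $m(1)\le C\epsilon^2m(0)$. The case $t=0$ gives $m(0)-m(1)\le C\epsilon^2m(0)$. Hence $m(0)=\|\psi\|^2=0$, and the kernel is one-dimensional. ∎

### 4.6 Proof of Corollary 2.7

Let $W=\mathbb H[Y]$, $0\le s\le1$ and $e^s|z|\le r_Z+\delta$. Then $|d_sv|\le2(r_Z+\delta)+b<1$, so $\mathcal Z_s=(1+d_sv)^{-1}$ is uniformly bounded. Put $\mathcal G_s=\kappa_s\mathcal Z_s$. For small $\epsilon$, the operator $W_s=W(1+\mathcal G_sW)^{-1}$ exists. Factoring $1+d_sv$ out of $1+d_sV$ in (3.1) shows that $H(z)\in\operatorname{dom}\widehat{\mathcal R}_s$ and
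$$V_s=v\mathcal Z_s+\mathcal Z_s\,\eta\,W_s\,\eta\,\mathcal Z_s .\tag{4.13}$$

The derivative $\partial_s\mathcal G_s=(\partial_s\kappa_s)\mathcal Z_s^2$ is uniformly bounded. Hence $e^{-s}Q_s=z+\langle\Omega,W_s\Omega\rangle$ is Lipschitz in $s$ with constant $C\epsilon^2$. This is (4.9) with $\theta=C\epsilon^2$.

If $z\in\mathcal U_t$ and $t\le\log2$, a continuity argument in $s$ gives $e^t|z|\le r_Z+\theta\le r_Z+\delta/2$. So Lemma 4.3 applies with $T=\log2$, and $\mathcal R_\alpha H$ exists for $\alpha\le\log2$.

Now take $s=\log2$. Then $\chi_s=\eta_s$, and $\mathcal G_s$ is bounded in $C_0^1$. By (2.3), $Y$ has norm $O(\epsilon)$ in $\mathcal A^{2\xi}$. By (2.4), the equation $y=Y-Y*_{\mathcal G_s}y$ has a solution in that space. It is analytic in $z$ and satisfies $y=Y+O(\epsilon^2)$ and $\mathbb H[y]=W_s$.

Put $v_1=S_sv$ and $Z_1=(1+cv_1)^{-1}$, and write $S_sy=\tau_1+Y_1$ with $\tau_1=\Pi_0S_sy$. By Lemma 3.1(a), $\tau_1=O(\epsilon^2)$ and $Y_1=O(\epsilon)$ in $\mathcal A^\xi$. Equation (4.13) becomes
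$$\widehat{\mathcal R}_sH=H_{\rm ph}+\eta\big(v_1Z_1+\tau_1Z_1^2+Z_1\mathbb H[Y_1]Z_1\big)\eta=H[v_2+Y_2],$$
where
$$\rho=(1-cZ_1\tau_1)^{-1},\qquad v_2=v_1+\rho\,\tau_1,\qquad Y_2=\rho\,Y_1\,\rho .$$
The last equality follows from $(1+cv_2)^{-1}=Z_1/\rho$.

Thus $\mathcal R_{\log2}H$ comes from a family that satisfies Hypothesis 2.4, with $b+\delta$ and $C\epsilon$ in place of $b$ and $\epsilon$. Its slope is in fact at most $b+C\epsilon^2$. We apply Theorems 2.5 and 2.6 to this family. Theorem 2.2(b), (4.9) and isospectrality transfer the conclusions to $H$. The bound on the interaction kernel $\eta ZY^\alpha Z\eta$ follows from (2.3) and (3.7). ∎

### 4.7 Proof of Proposition 2.8

*(i)* Take $v=z$, and let $Y$ have the single component $Y_{1,0}=\lambda|k|^{\mu'}$, where $\mu'>\mu$. Kernels with creation variables only have no contractions in (3.3). So $Y_t$ remains of this type, and $\tau=\Pi_1N=0$. Hence $\Pi_1Y_t=S_tY=e^{-\mu't}Y$. Here $\mu'$ can be arbitrarily close to $\mu$.

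*(ii)* Take $v=z$ and $Y=\lambda Y^0$, where $Y^0_{1,0}=Y^0_{0,1}=1$ are the only components. This kernel lies in $\mathcal A^\xi$ because $\mu<0$, and $S_tY^0=Y^0$. Section 4.1 remains valid for $\mu\ge-\frac14$.

Suppose that (a) and (b) held. Then $\sigma_t(\lambda)=\partial_rv^t(0,0)$ would be bounded, uniformly in $t$, on a fixed disc of complex $\lambda$. It would be analytic there, by analytic dependence on the data and the implicit function theorem.

For fixed $t$ and small $\lambda$, the trajectory ending at $\zeta=0$ has $v_s=O(\lambda^2)$ and $Y_s=\lambda Y^0+O(\lambda^2)$. By (3.3),
$$\tau_s(r)=\lambda^2\int g(r+|k|)\,\frac{dk}{|k|}+O(\lambda^3)\qquad\text{in }C^1 .$$
Since $\int_0^\infty g=1$, we get $\partial_r\tau_s(0)=-4\pi\lambda^2+O(\lambda^3)$. Therefore
$$\sigma_t(\lambda)=4\pi t\,\lambda^2+O(\lambda^3).$$
For large $t$ this contradicts Cauchy's estimate.

*(iii)* Let $\lambda>0$ and
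$$\varphi(k)=\lambda\,(1-|k|)^{-1/4}\,\mathbf 1[\tfrac34<|k|<1],\qquad Y_{1,0}=Y_{0,1}=|k|^{1/2}\varphi .$$
Then $\|Y\|^{(\xi)}=O(\lambda)$. The total energy $r$ of the bosons with $|k|\le\frac34$ commutes with all operators involved. For $r\le e^{-\alpha}/2$, the remaining bosons span the space $\mathbb C\oplus L^2(\frac34<|k|\le1-r)$, on which $\chi_\alpha=1\oplus0$. On $\operatorname{Ran}\mathbf 1[H_{\rm ph}\le e^{-\alpha}/2]$, the Feshbach–Schur map is therefore the function
$$F(r)=r+z-\int_{|k|\le1-r}\frac{\varphi(k)^2\,dk}{r+|k|+z}=F(0)+\frac{8\pi\lambda^2}{1+z}\sqrt r+O(r).$$

Suppose that the rescaled operator were $\mathbb H[\tilde w]$ with $\tilde w\in\mathcal W^\xi$. Its compression to the one-boson sector is $\tilde w_{0,0}(|k|)$ plus a Hilbert–Schmidt operator. A compact multiplication operator on this sector vanishes, so $\tilde w_{0,0}(r)=e^\alpha F(e^{-\alpha}r)$ on $[0,\frac12]$. This function is not $C^1$ at $r=0$, which is a contradiction. ∎
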